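\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\overline{d}}

\title{Exponential mixing of generalised matrix equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given finitely many $M$-tuples of real square matrices, we study the equilibrium states of the potential formed by multiplying positive powers of the norms of their products. This includes the norm potential and the singular value function. We make no assumption of invertibility, irreducibility or proximality. We prove that every totally ergodic equilibrium state is $\psi$-mixing at an exponential rate, answering a question of I. D. Morris, and that every ergodic one has this property up to a finite period. We give a sharp bound for the number of ergodic equilibrium states and the sum of their periods, and show that the pressure is a maximum of finitely many analytic functions. We also prove two conjectures of Morris on continuity in the $\overline{d}$-metric.
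\end{abstract}
\maketitle

\section{Introduction}

Let $M\geq 2$, let $\sigma$ be the shift on $\Sigma_M:=\{1,\ldots,M\}^{\mathbb{N}}$, and write $\mathcal{M}_\sigma$ for the set of $\sigma$-invariant Borel probability measures. A word $w=w_1\cdots w_n$ has length $|w|=n$ and determines a cylinder $[w]$, and $x|_n$ denotes the word $x_1\cdots x_n$. We call $\mu\in\mathcal{M}_\sigma$ \emph{exponentially $\psi$-mixing} if there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:psi}
\left|\mu\big([w]\cap\sigma^{-|w|-n}[w']\big)-\mu([w])\mu([w'])\right|\leq C\theta^n\mu([w])\mu([w'])
\end{equation}
for all words $w,w'$ and all $n\geq0$. This implies exponential decay of correlations for H\"older functions. It also implies the weak Bernoulli property, so that the natural extension of $\mu$ is isomorphic to a Bernoulli shift \cite{FrOr70}. In the classical theory the equilibrium state of a H\"older function satisfies \eqref{eq:psi} and the pressure is analytic \cite{PaPo90}. This article concerns the corresponding statements for matrices.

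By a \emph{potential} we mean a function $\Phi$ from the nonempty words over a finite alphabet to $[0,\infty)$ which satisfies $\Phi(ww')\leq\Phi(w)\Phi(w')$. We put
\[P(\Phi):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Phi(w),\qquad\Lambda(\Phi,\nu):=\lim_{n\to\infty}\frac1n\int\log\Phi(x|_n)\,d\nu(x),\]
allowing the value $-\infty$. If $\nu$ is ergodic then $\frac1n\log\Phi(x|_n)\to\Lambda(\Phi,\nu)$ almost everywhere, by the subadditive ergodic theorem. The variational principle of \cite{CaFeHu08} states that $P(\Phi)=\sup_{\nu\in\mathcal{M}_\sigma}(h(\nu)+\Lambda(\Phi,\nu))$, where $h$ denotes entropy. Measures attaining the supremum are the \emph{equilibrium states} of $\Phi$, and at least one of them is ergodic. We write $\Phi\asymp\Psi$ if $C^{-1}\Psi\leq\Phi\leq C\Psi$ for some constant $C$; such potentials have the same pressure and equilibrium states.

A potential is \emph{quasimultiplicative} if it is not identically zero and there are $\ell,\delta>0$ such that for all $w,w'$ some possibly empty word $z$ with $|z|\leq\ell$ satisfies $\Phi(wzw')\geq\delta\Phi(w)\Phi(w')$. We use the following case of \cite[Theorem 5.5]{Fe11}; see also \cite[\S2]{BoMo18}.

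\begin{theorem}[Feng]\label{th:feng}
A quasimultiplicative potential $\Phi$ has finite pressure and a unique equilibrium state $\mu$. This measure is ergodic and satisfies the Gibbs inequality $\mu([w])\asymp e^{-|w|P(\Phi)}\Phi(w)$.
\end{theorem}

By ergodicity, an invariant probability measure which is bounded on cylinders by a constant multiple of $\mu$ must equal $\mu$.

For $\mathsf{A}=(A_1,\ldots,A_M)\in M_d(\R)^M$ write $A_w:=A_{w_n}\cdots A_{w_1}$. All norms on matrices are Euclidean operator norms, and $\Lambda(\mathsf{A},\nu)$ denotes the top Lyapunov exponent. Given tuples $\mathsf{A}^{(j)}\in M_{d_j}(\R)^M$ for $j=1,\ldots,k$, and $\beta\in(0,\infty)^k$, define
\[\Phi_\beta(w):=\prod_{j=1}^k\big\|A^{(j)}_w\big\|^{\beta_j},\qquad D:=d_1\cdots d_k.\]
The equilibrium states of $\Phi_\beta$ are called \emph{generalised matrix equilibrium states}. For $k=1$ they are the matrix equilibrium states of \cite{FeKa11,Mo18}, and we then write $P(\mathsf{A},s)$ for the pressure of $\|A_w\|^s$. The singular value function is also included, since
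\[\varphi^s(A)=\|A^{\wedge m}\|^{m+1-s}\|A^{\wedge(m+1)}\|^{s-m}\qquad(m<s<m+1\leq d).\]

Morris \cite[Theorem 5]{Mo18} proved that if $k=1$ and $\mathsf{A}$ is irreducible (that is, has no invariant subspace other than $\{0\}$ and $\R^d$) then total ergodicity of the equilibrium state implies mixing. He characterised mixing algebraically in \cite{Mo19}. Still for $k=1$, M. Piraino \cite{Pi20} obtained the weak Bernoulli property under a primitivity hypothesis, and obtained \eqref{eq:psi} for invertible, strongly irreducible, proximal tuples using work of Y. Guivarc'h and \'E. Le Page \cite{GuLe04}. A. Hautec{\oe}ur \cite{Ha25} proved quasi-compactness of the transfer operator and analyticity of the pressure without invertibility, assuming irreducibility over $\mathbb{C}$ and proximality. For general $k$ and \emph{invertible} matrices, J. Bochi and Morris \cite{BoMo18} showed that there are at most $D$ ergodic equilibrium states. In the same setting Morris \cite{Mo21} showed that their periods are at most $D$, and that the totally ergodic ones are $\psi$-mixing, with no estimate of the rate. This leaves the following questions, of which the first is asked in \cite{Mo21} and the last is the subject of \cite[\S6.3]{Mo18}:
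\begin{itemize}
\item Is the rate of $\psi$-mixing always exponential?
\item What happens for $k>1$ when the matrices may be singular?
\item How regular is the pressure in the absence of proximality?
\item When do equilibrium states vary continuously in Ornstein's metric?
\end{itemize}
Ornstein's metric $\db(\nu,\mu)$ is the least probability of the event $x_1\neq y_1$ under a joining of $\nu$ and $\mu$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\mathsf{A}^{(j)}\in M_{d_j}(\R)^M$, $j=1,\ldots,k$, be arbitrary. Let $\beta\in(0,\infty)^k$ and suppose that $P(\Phi_\beta)>-\infty$. Then:
\begin{enumerate}[(i)]
\item There are at most $D$ ergodic equilibrium states of $\Phi_\beta$.
\item Every totally ergodic equilibrium state of $\Phi_\beta$ is exponentially $\psi$-mixing.
\item Every ergodic equilibrium state of $\Phi_\beta$ is the average of distinct $\sigma^p$-invariant measures $\mu_0,\sigma_*\mu_0,\ldots,\sigma^{p-1}_*\mu_0$, each of which is exponentially $\psi$-mixing when viewed as a measure on $\Sigma_{M^p}$. The sum of the periods $p$ over all ergodic equilibrium states is at most $D$.
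\item The function $\beta'\mapsto P(\Phi_{\beta'})$ is the maximum of at most $D$ real analytic functions on $(0,\infty)^k$.
\item There is $C>0$ such that for every ergodic $\nu\in\mathcal{M}_\sigma$, some ergodic equilibrium state $\mu$ of $\Phi_\beta$ satisfies
\[\db(\nu,\mu)\leq C\sqrt{P(\Phi_\beta)-h(\nu)-\Lambda(\Phi_\beta,\nu)}.\]
\end{enumerate}
\end{theorem}

Markov measures are matrix equilibrium states, so the exponential rate cannot be improved. The bound $D$ is attained: take the alphabet $\prod_j\{1,\ldots,d_j\}$ and let $A^{(j)}_{(i_1,\ldots,i_k)}$ be the orthogonal projection onto the $i_j$th axis. Then $\Phi_\beta$ is the indicator function of the constant words. The square root in (v) is optimal already for Bernoulli measures.

In the setting of \cite{Mo18} we obtain the following. Its three parts contain, in order, Conjectures 2, 3 and 4 of that article. (We follow the numbering of the first arXiv version. For invertible matrices Conjecture 2, and with it Conjecture 4, follows from \cite{Mo21}.)

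\begin{corollary}\label{co:irr}
For nonzero irreducible $\mathsf{A}\in M_d(\R)^M$ and $s>0$ let $\mu_{\mathsf{A},s}$ be the unique equilibrium state of $\|A_w\|^s$. Then:
\begin{enumerate}[(i)]
\item If $\mu_{\mathsf{A},s}$ is totally ergodic then it is exponentially $\psi$-mixing, and its natural extension has the Bernoulli property.
\item The function $P(\mathsf{A},\cdot)$ is real analytic on $(0,\infty)$, and for every $s>0$ we have $\db(\mu_{\mathsf{A},t},\mu_{\mathsf{A},s})=O(|t-s|)$ as $t\to s$.
\item The map $(\mathsf{B},t)\mapsto\mu_{\mathsf{B},t}$ is $\db$-continuous at $(\mathsf{A},s)$ if and only if $\mu_{\mathsf{A},s}$ is mixing.
\end{enumerate}
\end{corollary}

The main step is Theorem \ref{th:structure}, which replaces $\Phi_\beta$ by at most $D$ irreducible systems of linear maps indexed by the edges of finite graphs. In \S\ref{se:transfer} we make these systems proximal and study their transfer operators. The subsequent sections treat mixing, the pressure and the $\db$-metric in turn.

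\section{Reduction to irreducible systems}\label{se:reduction}

For $k=1$, D.-J. Feng and A. K\"aenm\"aki \cite{FeKa11} reduce to the irreducible case by passing to invariant subspaces and quotients. For $k>1$, Bochi and Morris \cite{BoMo18} showed that one must consider finite invariant families of tuples of subspaces, which they find using algebraic groups. We take over the idea of using such families. Singular matrices need not permute them, so we shall instead work in a class of objects which is closed under the corresponding restrictions and quotients.

A \emph{system} $\G$ over a finite alphabet consists of the following data:
\begin{itemize}
\item a finite directed graph, with loops and multiple edges allowed, whose edges are labelled by letters in such a way that the number of paths labelled by any one word is bounded by a constant;
\item for each vertex $v$, nonzero Euclidean spaces $V^{(1)}_v,\ldots,V^{(k)}_v$;
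\item for each edge $e$ from $v$ to $v'$, linear maps $A^{(j)}_e\colon V^{(j)}_v\to V^{(j)}_{v'}$.
\end{itemize}
We write $A^{(j)}_\pi$ for the composition along a path $\pi$; the empty path at a vertex gives the identity. Define
\[\phi_\beta(\pi):=\prod_{j=1}^k\big\|A_\pi^{(j)}\big\|^{\beta_j},\qquad\Phi^\G_\beta(w):=\max\{\phi_\beta(\pi)\colon\pi\text{ has label }w\},\]
where $\phi_\beta$ is zero on sequences of edges which are not paths, and $\max\emptyset:=0$. Thus $\phi_\beta$ is a potential over the alphabet of edges and $\Phi^\G_\beta$ is a potential over the alphabet of labels. The tuples $\mathsf{A}^{(j)}$ form a system $\G_0$ with one vertex, and $\Phi^{\G_0}_\beta=\Phi_\beta$. We write $\one:=(1,\ldots,1)$.

We call $\G$ \emph{irreducible} if $\phi_\one(e)>0$ for some edge $e$ and the following holds. For all vertices $v,v'$ and all nonzero $u_j\in V^{(j)}_v$, $\xi_j\in V^{(j)}_{v'}$, there is a possibly empty path $\kappa$ from $v$ to $v'$ such that $\langle A^{(j)}_\kappa u_j,\xi_j\rangle\neq0$ for all $j$ simultaneously. A single nonzero irreducible tuple is an irreducible system with $k=1$.

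\begin{lemma}\label{le:connect}
If $\G$ is irreducible then there are $\ell\geq0$ and $\delta\in(0,1]$ with the following property. Given vertices $v,v'$, linear maps $B_j$ into $V^{(j)}_v$, and linear maps $C_j$ defined on $V_{v'}^{(j)}$, some path $\kappa$ from $v$ to $v'$ with $|\kappa|\leq\ell$ satisfies $\|C_jA^{(j)}_\kappa B_j\|\geq\delta\|C_j\|\|B_j\|$ for every $j$.
\end{lemma}
\begin{proof}
By compactness there are $\ell$ and $\delta$ such that for all unit vectors $u_j,\xi_j$ some $\kappa$ with $|\kappa|\leq\ell$ satisfies $\min_j|\langle A^{(j)}_\kappa u_j,\xi_j\rangle|\geq\delta$. Apply this to unit vectors for which $B_jx_j=\|B_j\|u_j$ and $C_j^Ty_j=\|C_j\|\xi_j$, where $\|x_j\|=\|y_j\|=1$.
\end{proof}

For an irreducible system both $\phi_\beta$ and $\Phi^\G_\beta$ are therefore quasimultiplicative. Let $m_\beta$ and $\mu^\G_\beta$ be their respective equilibrium states. Since each word labels boundedly many paths, the two potentials have equal pressure, and the Gibbs inequalities show that $\mu_\beta^\G$ is the image of $m_\beta$ under the labelling map.

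Let $\alpha_1(B)\geq\alpha_2(B)\geq\cdots$ be the singular values of a linear map $B$, continued by zeros. For systems over the same alphabet we write $\HH\preceq\G$ if for each path $\pi'$ of $\HH$ there is a path $\pi$ of $\G$ with the same label such that $\alpha_i(A^{(j)}_{\pi'})\leq\alpha_i(A^{(j)}_\pi)$ for all $i,j$. This relation is transitive and implies $\Phi^\HH_\beta\leq\Phi^\G_\beta$.

\begin{proposition}\label{pr:split}
For every system $\G$ there is a finite, possibly empty, list of irreducible systems $\HH_l\preceq\G$ such that $\Lambda(\Phi^\G_\one,\nu)=\max_l\Lambda(\Phi^{\HH_l}_\one,\nu)$ for every ergodic $\nu$. Here the maximum of the empty list is $-\infty$.
\end{proposition}
\begin{proof}
Call $\sum_j\dim V^{(j)}_v$ the \emph{size} of a vertex $v$. We compare two systems by comparing their numbers of vertices of each size lexicographically, starting from the largest size. This order has no infinite descending chain, so we may argue by induction.

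Write $\phi:=\phi_\one$. If $\phi$ vanishes on every edge, or if $\G$ is irreducible, there is nothing to prove. Otherwise there are vertices $v_0,v_1$ and nonzero vectors $u_j\in V^{(j)}_{v_0}$, $\xi_j\in V^{(j)}_{v_1}$ such that $\prod_j\langle A^{(j)}_\kappa u_j,\xi_j\rangle=0$ for every possibly empty path $\kappa$ from $v_0$ to $v_1$. It suffices to construct systems $\G',\G''\preceq\G$, both earlier than $\G$ in our order, such that for all ergodic $\nu$
\begin{equation}\label{eq:dichotomy}
\Lambda(\Phi^\G_\one,\nu)\leq\max\big\{\Lambda(\Phi^{\G'}_\one,\nu),\Lambda(\Phi^{\G''}_\one,\nu)\big\}.
\end{equation}

Let $Z_v:=\prod_j(V^{(j)}_v\setminus\{0\})$. A \emph{box} is a subset $U=\prod_j(U_j\setminus\{0\})$ of $Z_v$, where the $U_j$ are nonzero subspaces. A box which is covered by finitely many boxes lies in one of them, because a real vector space is not a finite union of proper subspaces. Any subset of $Z_v$ defined by a family of equations in $x$ of the form $\prod_j\langle x_j,y_j\rangle=0$ is a finite union of boxes. This is clear for a finite family, and Hilbert's basis theorem reduces the general case to that one. Such a set is therefore the union of finitely many maximal boxes, which we call its \emph{components}. This applies to
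\begin{align*}
X_v&:=\Big\{x\in Z_v\colon\prod\nolimits_j\langle A^{(j)}_\kappa x_j,\xi_j\rangle=0\text{ for all paths }\kappa\text{ from }v\text{ to }v_1\Big\},\\
Y_v&:=\Big\{y\in Z_v\colon\prod\nolimits_j\langle x_j,y_j\rangle=0\text{ for all }x\in X_v\Big\},
\end{align*}
where again $\kappa$ may be empty. We have $\xi\notin X_{v_1}$, and $u\notin Y_{v_0}$ because $u\in X_{v_0}$. If $e$ is an edge from $v$ to $v'$ and $x\in X_v$, then $(A^{(j)}_ex_j)_j$ either belongs to $X_{v'}$ or has a zero coordinate. It follows that if $y\in Y_{v'}$ then $((A^{(j)}_e)^Ty_j)_j$ either belongs to $Y_v$ or has a zero coordinate.

The vertices of $\G'$ are the pairs $(v,U)$ where $U$ is a component of $X_v$, and the spaces at $(v,U)$ are the $U_j$. Suppose that $e$ is an edge from $v$ to $v'$ and that $A^{(j)}_eU_j\neq\{0\}$ for all $j$. The images form a box in $X_{v'}$, and we choose one component $U'$ which contains it. We then give $\G'$ an edge from $(v,U)$ to $(v',U')$, with the label of $e$ and with the maps $A^{(j)}_e|_{U_j}$. A path in $\G'$ is determined by its initial vertex and the underlying path $\pi$ in $\G$, and its maps are restrictions of the $A^{(j)}_\pi$. So $\G'$ is a system and $\G'\preceq\G$. A path $\pi$ starting at $v$ lifts to a path starting at $(v,U)$ whenever all $A^{(j)}_\pi U_j$ are nonzero. Hence if $\pi$ has label $w$,
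\[\phi'(\pi):=\max_U\prod\nolimits_j\big\|A^{(j)}_\pi|_{U_j}\big\|\leq\Phi^{\G'}_\one(w).\]
To define $\G''$ we reverse all edges and transpose all maps, apply the same construction to the sets $Y_v$, and then reverse and transpose again. This gives $\G''\preceq\G$ with
\[\phi''(\pi):=\max_W\prod\nolimits_j\big\|(A^{(j)}_\pi)^T|_{W_j}\big\|\leq\Phi^{\G''}_\one(w),\]
where $W$ runs over the components of $Y$ at the final vertex of $\pi$. In each construction every vertex either gives rise to a single vertex of the same size, or is replaced by finitely many smaller ones (perhaps none). The second case occurs at $v_1$ for $\G'$ and at $v_0$ for $\G''$, so both systems are earlier than $\G$.

We claim that there is a constant $C$ such that whenever $\pi_1$ ends at the vertex $v$ at which $\pi_2$ begins,
\begin{equation}\label{eq:key}
\phi(\pi_1\pi_2)\leq\phi''(\pi_1)\phi(\pi_2)+C\phi(\pi_1)\phi(\pi_2)^{1-1/k}\phi'(\pi_2)^{1/k}.
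\end{equation}
We may assume $\phi(\pi_1\pi_2)>0$. Let $B_j$ and $C_j$ be the maps $A^{(j)}_{\pi_1}$ and $A^{(j)}_{\pi_2}$ rescaled to have norm one, and let $\varepsilon:=(\phi'(\pi_2)/\phi(\pi_2))^{1/k}\leq1$. For each component $U$ of $X_v$ choose an index $j=j(U)$ with $\|C_j|_{U_j}\|\leq\varepsilon$. Let $S_j$ be the sum of those $U_j$ for which $j(U)=j$. Only finitely many families of subspaces can occur here, so $\|C_j|_{S_j}\|\leq K\varepsilon$ with $K$ independent of the paths. If $Q_j$ is the orthogonal projection onto $S_j^\perp$, we obtain
\[\|C_jB_j\|\leq\|Q_jB_j\|+K\varepsilon=\big\|B_j^T|_{S_j^\perp}\big\|+K\varepsilon.\]
Either some $S_j^\perp$ is zero, or the spaces $S_j^\perp$ form a box contained in $Y_v$. In both cases $\prod_j\|B_j^T|_{S_j^\perp}\|\leq\phi''(\pi_1)/\phi(\pi_1)$. Multiplying over $j$ gives
\[\prod\nolimits_j\|C_jB_j\|\leq\phi''(\pi_1)/\phi(\pi_1)+(1+K)^k\varepsilon,\]
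which is \eqref{eq:key}.

Taking the maximum over paths with a given label, we deduce
\[\Phi^\G_\one(ww')\leq\Phi^{\G''}_\one(w)\Phi^\G_\one(w')+C\Phi^\G_\one(w)\Phi^\G_\one(w')^{1-1/k}\Phi^{\G'}_\one(w')^{1/k}.\]
Let $\lambda,\lambda',\lambda''$ be the three quantities in \eqref{eq:dichotomy}, and suppose as we may that $\lambda>-\infty$. Put $w=x|_n$ and $w'=(\sigma^nx)|_n$. By the subadditive ergodic theorem and the invariance of $\nu$, the logarithm of each factor, divided by $n$, converges in probability. Hence $2\lambda\leq\max\{\lambda''+\lambda,(2-\frac1k)\lambda+\frac1k\lambda'\}$, and \eqref{eq:dichotomy} follows.
\end{proof}

The induction gives no useful bound on the number of systems, but most of them can be discarded. For this we use the theorem of Berger and Wang \cite{BeWa92}: the joint spectral radius of a finite set of matrices is the supremum of $\rho(B)^{1/q}$ over all $q\geq1$ and all products $B$ of $q$ of its elements. Here $\rho$ is the spectral radius.

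\begin{theorem}\label{th:structure}
There are irreducible systems $\HH_1,\ldots,\HH_N\preceq\G_0$ with $N\leq D$ such that for every $\beta\in(0,\infty)^k$ and every ergodic $\nu$,
\[\Lambda(\Phi_\beta,\nu)=\max_l\Lambda(\Phi_\beta^{\HH_l},\nu).\]
Consequently $P(\Phi_\beta)=\max_lP(\Phi^{\HH_l}_\beta)$. If this is finite, the ergodic equilibrium states of $\Phi_\beta$ are precisely the measures $\mu^{\HH_l}_\beta$ for which $l$ attains the maximum.
\end{theorem}
\begin{proof}
Let $\HH_1,\ldots,\HH_N$ be given by Proposition \ref{pr:split}. Say that $\HH_l$ \emph{carries} an ergodic measure $\nu$ if $\Lambda(\Phi^{\HH_l}_\one,\nu)=\Lambda(\Phi_\one,\nu)>-\infty$. Along a path of $\HH_l$ with label $w$, the $j$th norm is at most $\|A_w^{(j)}\|$. So with $b:=\max_j\beta_j$ we have
\[\big(\Phi^{\HH_l}_\one(w)/\Phi_\one(w)\big)^b\leq\Phi^{\HH_l}_\beta(w)/\Phi_\beta(w)\leq1\]
whenever $\Phi_\one(w)>0$. Thus if $\HH_l$ carries $\nu$ then $\Lambda(\Phi^{\HH_l}_\beta,\nu)=\Lambda(\Phi_\beta,\nu)$ for all $\beta$. If $\Lambda(\Phi_\one,\nu)=-\infty$ then both sides are $-\infty$. It remains to find $D$ or fewer of the systems which between them carry every ergodic measure with $\Lambda(\Phi_\one,\nu)>-\infty$.

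The matrices $T_i:=A^{(1)}_i\otimes\cdots\otimes A^{(k)}_i$ have dimension $D$ and satisfy $\|T_w\|=\Phi_\one(w)$. Put them in block triangular form with irreducible diagonal blocks. There are at most $D$ blocks, and for ergodic $\nu$ the exponent $\Lambda(\Phi_\one,\nu)$ is the largest of the top Lyapunov exponents of the blocks (see \cite{FeKa11}). Fix a block $\mathsf{B}$, and let $\mathcal{N}$ be the set of ergodic $\nu$ with $\Lambda(\mathsf{B},\nu)=\Lambda(\Phi_\one,\nu)>-\infty$. It suffices to show that if $\mathcal{N}$ is nonempty then a single $\HH_l$ carries all of its elements.

Suppose instead that for each $l$ some $\nu_l\in\mathcal{N}$ is not carried by $\HH_l$. Put $\lambda_l:=\Lambda(\Phi_\one,\nu_l)$ and $\lambda:=\sum_l\lambda_l$. Let $w^l$ consist of the first $n$ symbols of a $\nu_l$-typical sequence. There is $\eta>0$ such that for every $l$, as $n\to\infty$,
\[\|B_{w^l}\|=e^{n\lambda_l+o(n)},\qquad\Phi_\one(w^l)=e^{n\lambda_l+o(n)},\qquad\Phi^{\HH_l}_\one(w^l)\leq e^{n(\lambda_l-\eta)+o(n)}.\]
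Let $\ell,\delta$ be given by Lemma \ref{le:connect} for the tuple $\mathsf{B}$. Let $\mathcal{W}$ be the finite set of words $w^1z^1\cdots w^Nz^N$ with $0\leq|z^l|\leq\ell$. Repeated use of that lemma shows that the joint spectral radius of $\{B_w\colon w\in\mathcal{W}\}$ is at least $\delta^N\prod_l\|B_{w^l}\|=e^{n\lambda+o(n)}$.

On the other hand, submultiplicativity and $\Phi^{\HH_l}_\one\leq\Phi_\one$ give
\[R:=\max_l\max_{w\in\mathcal{W}}\Phi^{\HH_l}_\one(w)\leq e^{n(\lambda-\eta)+o(n)}.\]
Let $z$ be a concatenation of $q$ elements of $\mathcal{W}$, and let $\nu_z$ be the invariant measure on the periodic orbit of $zzz\cdots$. Applying Proposition \ref{pr:split} to $\nu_z$ gives
\[\rho(B_z)\leq\rho(T_z)=e^{|z|\Lambda(\Phi_\one,\nu_z)}=\max_le^{|z|\Lambda(\Phi^{\HH_l}_\one,\nu_z)}\leq\max_l\Phi^{\HH_l}_\one(z)\leq R^q.\]
By the Berger--Wang theorem the joint spectral radius is at most $R$, a contradiction for large $n$. This proves the first assertion. The others follow from the variational principle and Theorem \ref{th:feng}.
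\end{proof}

In particular we have proved Theorem \ref{th:main}(i).

\section{The transfer operator}\label{se:transfer}

For a path $\pi$ in a system put $\gamma_j(\pi):=\alpha_2(A^{(j)}_\pi)/\alpha_1(A^{(j)}_\pi)$, with $0/0:=0$. We call an irreducible system \emph{proximal} if for each $j$ the infimum of $\gamma_j(\pi)$ over the nonempty paths with $\phi_\one(\pi)>0$ is zero. Passing to an exterior power is the usual way of producing proximality for invertible matrices (see \cite{BeQu16}). Proposition \ref{pr:split} lets us do the same here.

\begin{lemma}\label{le:prox}
For every irreducible system $\G$ there are a proximal irreducible system $\HH$ over the same alphabet and integers $r_j\geq1$ such that $\Phi^\G_\beta\asymp\Phi^\HH_{\beta/r}$ for every $\beta$, where $\beta/r:=(\beta_j/r_j)_j$.
\end{lemma}
\begin{proof}
Let $r_j$ be the largest integer such that $\alpha_{r_j}(A^{(j)}_\pi)/\alpha_1(A^{(j)}_\pi)$ is bounded away from zero on the nonempty paths with $\phi_\one(\pi)>0$. By Lemma \ref{le:connect} such a path starts at every vertex, so $\dim V^{(j)}_v\geq r_j$. Form a system $\G^\wedge$ on the same graph by replacing the $j$th spaces and maps by their $r_j$th exterior powers, and by labelling each edge with itself. Then $\Phi^{\G^\wedge}_{\beta/r}\asymp\phi_\beta$ for every $\beta$. In particular the equilibrium state $m$ of $\phi_r$ is the equilibrium state of $\Phi^{\G^\wedge}_\one$ and satisfies the Gibbs inequality for it.

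By Proposition \ref{pr:split} there is an irreducible $\HH\preceq\G^\wedge$ with $\Lambda(\Phi^\HH_\one,m)=\Lambda(\Phi^{\G^\wedge}_\one,m)$. Since $\Phi^\HH_\one\leq\Phi^{\G^\wedge}_\one$, these two potentials have the same pressure and $m$ is the equilibrium state of both. Comparing the two Gibbs inequalities gives $\Phi^\HH_\one\geq c\,\Phi^{\G^\wedge}_\one$ for some $c>0$. So every path $\pi$ of $\G$ with $\phi_\one(\pi)>0$ is the label of a path $\pi'$ of $\HH$ such that
\[c\,\big\|(A^{(j)}_\pi)^{\wedge r_j}\big\|\leq\big\|A^{(j)}_{\pi'}\big\|\leq\big\|(A^{(j)}_\pi)^{\wedge r_j}\big\|\qquad(j=1,\ldots,k).\]
This shows that $\Phi^\HH_{\beta/r}\asymp\phi_\beta$ for all $\beta$. Moreover $\alpha_2(A^{(j)}_{\pi'})\leq\alpha_2((A^{(j)}_\pi)^{\wedge r_j})$, so
\[\gamma_j(\pi')\leq c^{-1}\alpha_{r_j+1}(A^{(j)}_\pi)/\alpha_{r_j}(A^{(j)}_\pi).\]
The right side has infimum zero by the choice of $r_j$, and hence $\HH$ is proximal. Finally, replace each label in $\HH$, which is an edge of $\G$, by the label of that edge.
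\end{proof}

For the rest of this section $\G$ is irreducible and proximal, and $\tau\in(0,1]$. When $\beta$ is real and fixed we may arrange that $P(\phi_\beta)=0$ by multiplying all the maps $A^{(1)}_e$ by one constant. Submultiplicativity and the Gibbs inequality then give
\begin{equation}\label{eq:sums}
1\leq\sum_{|\pi|=n}\phi_\beta(\pi)\leq C\qquad(n\geq1).
\end{equation}

\begin{lemma}\label{le:gap}
Suppose that $\min_j\beta_j>2\tau$ and $P(\phi_\beta)=0$. Then for each $j$ the sum $\sum_{|\pi|=n}\phi_\beta(\pi)\gamma_j(\pi)^\tau$ tends to zero exponentially fast.
\end{lemma}
\begin{proof}
The function
\[\psi(\pi):=\phi_\beta(\pi)\gamma_j(\pi)^\tau=\big\|(A^{(j)}_\pi)^{\wedge2}\big\|^\tau\big\|A^{(j)}_\pi\big\|^{\beta_j-2\tau}\prod_{i\neq j}\big\|A_\pi^{(i)}\big\|^{\beta_i}\]
is a potential, and $\psi\leq\phi_\beta$. Let $s_n:=\sum_{|\pi|=n}\psi(\pi)$ and $s_0:=1$. If the conclusion fails then $1\leq s_n\leq C$ for all $n$, by submultiplicativity and \eqref{eq:sums}. The probability measures $p_n:=\psi/s_n$ on paths of length $n$ then satisfy $p_n(\pi)\leq Cm_\beta([\pi])$, after enlarging $C$.

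Fix a path $\kappa$, and let $nF_n(\pi)$ be the number of occurrences of $\kappa$ in a path $\pi$ of length $n$. By the ergodic theorem $F_n\to m_\beta([\kappa])$ in $L^1(m_\beta)$, and therefore $\int F_n\,dp_n\to m_\beta([\kappa])$. But
\[\int F_n\,dp_n\leq\frac1{ns_n}\sum_{i=0}^{n-|\kappa|}s_i\,\psi(\kappa)\,s_{n-|\kappa|-i}\leq C^2\psi(\kappa).\]
By the Gibbs inequality $\phi_\beta(\kappa)\leq C'\psi(\kappa)$, with $C'$ independent of $\kappa$. This contradicts proximality.
\end{proof}

We now follow the method of \cite{GuLe04}. For singular matrices and $k=1$ the estimate \eqref{eq:holder} below appears in \cite{BeHaPe25,Ha25}, and the formula \eqref{eq:cylinder} is modelled on \cite{Pi20}.

Let $\Omega$ be the disjoint union over the vertices $v$ of the products of projective spaces $\prod_j\mathbb{P}(V^{(j)}_v)$. We represent its points by tuples of unit vectors. Points over the same vertex are at distance $\max_j\|u_j\wedge u_j'\|$, and points over different vertices are at distance $1$. Let $C^\tau$ be the space of complex $\tau$-H\"older functions on $\Omega$, with norm $\|f\|_\infty+|f|_\tau$, where $|f|_\tau$ is the H\"older constant. For $\beta\in\mathbb{C}^k$ with $\operatorname{Re}\beta_j>2\tau$ for all $j$, define
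\[(\LL_\pi f)(u):=f(A_\pi u)\prod_{j=1}^k\big\|A^{(j)}_\pi u_j\big\|^{\beta_j},\qquad\LL:=\sum_e\LL_e.\]
Here $A_\pi u\in\Omega$ is the tuple of directions of the vectors $A^{(j)}_\pi u_j$. The value is taken to be zero if one of these vectors vanishes, or if $u$ does not lie over the initial vertex of $\pi$. We have $\LL_{\pi\pi'}=\LL_\pi\LL_{\pi'}$ and $\LL^n=\sum_{|\pi|=n}\LL_\pi$.

With $\phi:=\phi_{\operatorname{Re}\beta}$ we claim that
\begin{equation}\label{eq:holder}
\|\LL_\pi f\|_\infty\leq\phi(\pi)\|f\|_\infty,\qquad|\LL_\pi f|_\tau\leq\phi(\pi)\Big(C\|f\|_\infty+|f|_\tau\sum_j\gamma_j(\pi)^\tau\Big),
\end{equation}
where $C$ is independent of $\pi$ and locally bounded in $\beta$. The first inequality is clear, and it also deals with pairs of points over different vertices. For the second it suffices to compare points $u,u'$ over the initial vertex of $\pi$ which differ only in one coordinate $j$. Let $t$ be their distance, let $B:=A^{(j)}_\pi$, and suppose that $a:=\|Bu_j\|\leq a':=\|Bu_j'\|$. Apart from the common factor coming from the other coordinates, the difference of the two values of $\LL_\pi f$ is
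\[\big((a')^{\beta_j}-a^{\beta_j}\big)f(A_\pi u')+a^{\beta_j}\big(f(A_\pi u')-f(A_\pi u)\big),\]
where a term with zero coefficient is omitted. We have $a'-a\leq\sqrt2\|B\|t$, and $y\mapsto y^{\beta_j}$ is $\tau$-H\"older on $[0,1]$ with constant $|\beta_j|/\tau$. So the first term is at most $C\|B\|^{\operatorname{Re}\beta_j}\|f\|_\infty t^\tau$ in modulus. The distance from $A_\pi u$ to $A_\pi u'$ is at most $\|B^{\wedge2}\|t/a^2$. So the second term is at most
\[a^{\operatorname{Re}\beta_j-2\tau}\|B^{\wedge2}\|^\tau|f|_\tau t^\tau\leq\|B\|^{\operatorname{Re}\beta_j}\gamma_j(\pi)^\tau|f|_\tau t^\tau\]
in modulus. This proves \eqref{eq:holder}.

\begin{proposition}\label{pr:spec}
Let $\beta$ be real with $\min_j\beta_j>2\tau$, and suppose that $P(\phi_\beta)=0$. There are a finite set $F$ of complex numbers of modulus one, finite-rank projections $\Pi_\omega$ on $C^\tau$, and $\theta\in(0,1)$ such that
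\begin{equation}\label{eq:spec}
\LL^n=\sum_{\omega\in F}\omega^n\Pi_\omega+O(\theta^n)
\end{equation}
in operator norm. The number $1$ is an isolated and algebraically simple eigenvalue of $\LL$. We have $\Pi_1f=\chi(f)g$, where $g>0$ and $\chi$ is a positive functional with $\chi(1)=1$, and for every path $\pi$
\begin{equation}\label{eq:cylinder}
m_\beta([\pi])=\chi(\LL_\pi g).
\end{equation}
\end{proposition}
\begin{proof}
Summing \eqref{eq:holder} over paths of length $n$, and using \eqref{eq:sums} and Lemma \ref{le:gap}, we find $\theta_0<1$ such that
\[\|\LL^nf\|_\infty\leq C\|f\|_\infty,\qquad|\LL^nf|_\tau\leq C\|f\|_\infty+C\theta_0^n|f|_\tau.\]
The closed unit ball of $C^\tau$ is compact in the uniform norm. Under exactly these conditions the theorem of Ionescu Tulcea and Marinescu \cite{IoMa50} gives \eqref{eq:spec}, where $F$ is the set of spectral values of modulus one and $\Pi_\omega$ is the spectral projection, whose range is $\ker(\LL-\omega)$.

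The Ces\`aro averages of $\LL^n$ converge to a positive operator, which is $\Pi_1$ if $1\in F$ and zero otherwise. Let $g$ be the image of the constant function $1$ under this operator. By Lemma \ref{le:connect} there is $c>0$ such that $\sum_{i=0}^\ell\LL^i\LL_\pi1\geq c\,\phi_\beta(\pi)$ on $\Omega$ for every $\pi$. Summing over $|\pi|=n$ gives $\sum_{i=0}^\ell\LL^{n+i}1\geq c$, and so $g\geq c/(\ell+1)$. Thus $1\in F$ and $\LL g=g$.

Let $f\in C^\tau$ be real with $\LL f=f$, and let $f/g$ attain its maximum at $u$ and its minimum at $u'$. For each $n$ the value $(f/g)(u)$ is the average of the values $(f/g)(A_\pi u)$, $|\pi|=n$, with weights $(\LL_\pi g)(u)/g(u)$. So $f/g$ is maximal at $A_\pi u$ whenever that point is defined, and likewise minimal at $A_\pi u'$.

Given $\varepsilon>0$, Lemma \ref{le:gap} and \eqref{eq:sums} provide a path $\pi$ with $\phi_\beta(\pi)>0$ and $\gamma_j(\pi)\leq\varepsilon$ for all $j$. By Lemma \ref{le:connect} there are paths $\kappa,\kappa'$ of length at most $\ell$ such that $A^{(j)}_{\kappa\pi}u_j$ and $A^{(j)}_{\kappa'\pi}u'_j$ have norm at least $\delta\|A^{(j)}_\pi\|$ for every $j$. The distance between $A_{\kappa\pi}u$ and $A_{\kappa'\pi}u'$ is then at most
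\[\max_j\frac{\|(A^{(j)}_\pi)^{\wedge2}\|\,\|A^{(j)}_\kappa\|\,\|A^{(j)}_{\kappa'}\|}{\delta^2\|A^{(j)}_\pi\|^2}\leq C\varepsilon.\]
By uniform continuity the maximum and minimum of $f/g$ are equal. So the eigenvalue $1$ is simple and $\Pi_1f=\chi(f)g$, where $\chi$ is positive, $\chi(1)=\chi(g)=1$ and $\chi\circ\LL=\chi$.

Finally, $\sum_e\chi(\LL_e\LL_\pi g)=\chi(\LL_\pi g)=\sum_e\chi(\LL_\pi\LL_eg)$. The right side of \eqref{eq:cylinder} therefore defines an invariant probability measure on sequences of edges. It is bounded by $\|g\|_\infty\phi_\beta(\pi)\leq Cm_\beta([\pi])$, and so equals $m_\beta$.
\end{proof}

\section{Mixing}\label{se:mixing}

We shall use a theorem of D. Ornstein \cite{Or72}, whose proof is reproduced in \cite[\S2]{Mo18}: if $\mu$ is totally ergodic and $\limsup_n\mu(X\cap\sigma^{-n}Y)\leq C\mu(X)\mu(Y)$ for some $C$ and all cylinders $X,Y$, then $\mu$ is mixing.

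\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $\mu$ be a totally ergodic equilibrium state. By Theorem \ref{th:structure} and Lemma \ref{le:prox}, after changing $\beta$ we have $\mu=\mu^\G_\beta$ for some proximal irreducible system $\G$. Normalise so that $P(\phi_\beta)=0$, and choose $\tau$ with $2\tau<\min_j\beta_j$. By \eqref{eq:cylinder},
\[\mu\big([w]\cap\sigma^{-|w|-n}[w']\big)=\sum_{\pi,\pi'}\chi(\LL_\pi\LL^n\LL_{\pi'}g),\]
where $\pi$ and $\pi'$ run over the paths labelled $w$ and $w'$ respectively. By \eqref{eq:holder} and the Gibbs inequality, $\LL_{\pi'}g$ has $C^\tau$ norm at most $Cm_\beta([\pi'])$, and $|\chi(\LL_\pi f)|\leq Cm_\beta([\pi])\|f\|_\infty$ for every $f$. Since $\mu$ is the image of $m_\beta$, substituting \eqref{eq:spec} gives
\begin{equation}\label{eq:expand}
\mu\big([w]\cap\sigma^{-|w|-n}[w']\big)=\sum_{\omega\in F}\omega^nc_\omega(w,w')+O\big(\theta^n\mu([w])\mu([w'])\big).
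\end{equation}
Here $c_\omega(w,w')=O(\mu([w])\mu([w']))$ is independent of $n$, and the implied constants are independent of $w$, $w'$ and $n$.

In particular Ornstein's theorem applies, and $\mu$ is mixing. The sequence $\sum_\omega\omega^nc_\omega(w,w')$ therefore converges to $\mu([w])\mu([w'])$. Multiplying by $\overline{\omega}^n$ and taking Ces\`aro averages, we see that $c_\omega(w,w')=0$ for $\omega\neq1$ and that $c_1(w,w')=\mu([w])\mu([w'])$. Thus \eqref{eq:expand} is \eqref{eq:psi}.
\end{proof}

The periodic case follows by recoding, as in \cite{Mo21}. For $q\geq1$ identify $(\Sigma_M,\sigma^q)$ with the shift on $\Sigma_{M^q}$, and let $\Phi^{(q)}_\beta$ be the restriction of $\Phi_\beta$ to words whose length is divisible by $q$. This is a potential of the same form with the same value of $D$, and its pressure is $qP(\Phi_\beta)$. An ergodic $\nu\in\mathcal{M}_\sigma$ is the average of finitely many $\sigma^q$-ergodic components, which are cyclically permuted by $\sigma$, and every $\sigma^q$-ergodic measure arises as such a component. For each component $\nu_0$,
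\begin{equation}\label{eq:recode}
h(\nu_0,\sigma^q)+\Lambda(\Phi^{(q)}_\beta,\nu_0)=q\big(h(\nu)+\Lambda(\Phi_\beta,\nu)\big).
\end{equation}
For the entropy this is standard, and for $\Lambda$ it follows from the subadditive ergodic theorem because $\nu_0\ll\nu$. So the ergodic equilibrium states of $\Phi^{(q)}_\beta$ are exactly the $\sigma^q$-ergodic components of the ergodic equilibrium states of $\Phi_\beta$.

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Let $\mu$ be an ergodic equilibrium state. By (i) it has at most $D$ ergodic components for $\sigma^q$, whatever the value of $q$. Choose $q$ so that their number $p$ is as large as possible. Then $p$ divides $q$ and the components are $\sigma^p$-invariant. By maximality they remain ergodic for every power of $\sigma^q$, and hence for every power of $\sigma^p$. They are therefore totally ergodic equilibrium states of $\Phi^{(p)}_\beta$, to which (ii) applies.

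Now let $q$ be a common multiple of the periods of all the ergodic equilibrium states. Their components are distinct ergodic equilibrium states of $\Phi^{(q)}_\beta$, so by (i) they number at most $D$ in total.
\end{proof}

A Bernoulli shift with zero entropy is trivial. It follows that an ergodic equilibrium state of $\Phi_\beta$ with zero entropy is supported on a periodic orbit of length at most $D$. For a single irreducible tuple, \cite[Theorem 7]{Mo18} gives a more precise description.

\section{Analyticity of the pressure}\label{se:pressure}

Theorem \ref{th:main}(iv) is the combination of Theorem \ref{th:structure} with the following.

\begin{proposition}\label{pr:analytic}
If $\G$ is an irreducible system then $P(\Phi^\G_\beta)$ is a real analytic function of $\beta\in(0,\infty)^k$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:prox} we may assume that $\G$ is proximal. Fix $\beta^0$ and $\tau\in(0,1]$ with $2\tau<\min_j\beta^0_j$, and write $\LL(\beta)$ for the transfer operator on $C^\tau$. By \eqref{eq:holder} it is bounded in norm on a complex polydisc about $\beta^0$, and $(\LL(\beta)f)(u)$ is holomorphic in $\beta$ for each $f$ and $u$. The Taylor coefficients, defined pointwise by Cauchy's formula, therefore obey Cauchy's estimates in operator norm. So $\beta\mapsto\LL(\beta)$ is holomorphic.

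For real $\beta$ near $\beta^0$, Proposition \ref{pr:spec} shows that $\exp P(\Phi^\G_\beta)$ is an isolated simple eigenvalue of $\LL(\beta)$. By perturbation theory \cite[Chapter VII]{Ka95}, there is a disc about $\exp P(\Phi^\G_{\beta^0})$ which, for all $\beta$ near $\beta^0$, contains exactly one point of the spectrum of $\LL(\beta)$, and this point depends holomorphically on $\beta$. The pressure is finite, and is convex by H\"older's inequality, so it is continuous. Hence for real $\beta$ near $\beta^0$ this point is $\exp P(\Phi^\G_\beta)$.
\end{proof}

Consequently, on each interval $(m,m+1)$ on which it is finite, the singular value pressure of an arbitrary tuple is analytic outside a discrete subset of that open interval. For simultaneously triangularisable invertible matrices J. M. Fraser \cite{Fr15} showed that there are only finitely many exceptional points. For singular matrices this can fail.

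\begin{proposition}\label{pr:example}
There is $\mathsf{A}\in M_4(\R)^2$ such that $P(\mathsf{A},\cdot)$ is finite, but fails to be analytic at infinitely many points of $(0,1)$.
\end{proposition}
\begin{proof}
For $a\in(0,\pi)$ let $\mathsf{B}_a$ be the irreducible pair consisting of the orthogonal projection $B_1$ of $\R^2$ onto the first axis and the rotation $B_2$ through the angle $a$. Write $p_a(s):=P(\mathsf{B}_a,s)$. This is analytic in $s$ by Proposition \ref{pr:analytic} and continuous in $a$ by \cite{FeSh14,Mo16}. All products have norm at most one, and $B_1B_2^nB_1=\cos(na)B_1$.

If $\cos(na)=0$ for some $n$ then some word has zero product, so $\sup_sp_a(s)<\log2$. Otherwise, each word $w$ of length $n$ which begins and ends with $1$ has product $c_wB_1$ with $c_w\neq0$. Then $p_a(s)\geq\frac1n\log\sum_w|c_w|^s$, which tends to $\frac{n-2}{n}\log2$ as $s\to0$. So in this case $p_a(s)\to\log2$ as $s\to0$.

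Both kinds of angle are dense. For each $\varepsilon>0$, the set of $(a,a')$ such that $p_a(s)<p_{a'}(s)$ for some $s<\varepsilon$ is therefore open and dense, as is the set defined by the opposite inequality. By Baire's theorem we may choose $a,a'$ such that $p_a-p_{a'}$ takes both signs on every interval $(0,\varepsilon)$. The direct sum of $\mathsf{B}_a$ and $\mathsf{B}_{a'}$ has pressure $\max\{p_a,p_{a'}\}$. If this were analytic on some $(0,\varepsilon)$ it would coincide there with both $p_a$ and $p_{a'}$, which is impossible.
\end{proof}

\section{Continuity in the $\overline{d}$-metric}\label{se:dbar}

Inequalities which bound $\db$ by the square root of a relative entropy go back to K. Marton \cite{Ma96}. V. Climenhaga and T. Kumari \cite{ClKu26} used her work to prove the analogue of Theorem \ref{th:main}(v) for the measure of maximal entropy of a mixing subshift of finite type. The next lemma combines the martingale method (compare \cite{KoRa08}) with the duality argument of \cite{BoGo99}.

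\begin{lemma}\label{le:marton}
Let $\mu$ be exponentially $\psi$-mixing. There is $K>0$ such that every $\nu\in\mathcal{M}_\sigma$ satisfies $\db(\nu,\mu)\leq K\liminf_n\sqrt{2H_n/n}$, where
\[H_n:=\sum_{|w|=n}\nu([w])\log\frac{\nu([w])}{\mu([w])}.\]
\end{lemma}
\begin{proof}
Let $f$ be a real function of $x_1,\ldots,x_n$ which changes by at most $1$ when one symbol is changed. For a word $w$ of length $t\leq n$ with $\mu([w])>0$, put $f_w(x):=f(w,x_{t+1},\ldots,x_n)$. Replacing $x_{t+1},x_{t+2},\ldots$ by the symbol $1$ one at a time, we write $f_w$ as a constant plus $\sum_{i=t+1}^nf_i$, where $|f_i|\leq1$ and $f_i$ depends only on $x_i,\ldots,x_n$. By \eqref{eq:psi},
\[\Big|\frac1{\mu([w])}\int_{[w]}f\,d\mu-\int f_w\,d\mu\Big|\leq\sum_{i>t}C\theta^{i-t-1}\leq\frac C{1-\theta}.\]
Changing the last letter of $w$ changes $f_w$ by at most $1$. So the martingale $\mathbb{E}_\mu(f\mid x_1,\ldots,x_t)$ has increments bounded by $K:=1+2C/(1-\theta)$. Jensen's inequality and the Azuma--Hoeffding inequality give, for every $y>0$,
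\[y\int f\,d\nu\leq H_n+\log\int e^{yf}d\mu\leq H_n+y\int f\,d\mu+\tfrac12nK^2y^2.\]
Optimising over $y$ we obtain $\int f\,d\nu-\int f\,d\mu\leq K\sqrt{2nH_n}$. By Kantorovich duality, the marginals of $\nu$ and $\mu$ on words of length $n$ have a coupling for which the expected proportion of disagreements is at most $K\sqrt{2H_n/n}$. The least such proportion converges to $\db(\nu,\mu)$ as $n\to\infty$ (see \cite{Sh96}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(v)]
Let $\Delta:=P(\Phi_\beta)-h(\nu)-\Lambda(\Phi_\beta,\nu)$, which we may assume is finite. Suppose first that all ergodic equilibrium states are totally ergodic. By Theorem \ref{th:structure} we have $\Lambda(\Phi_\beta,\nu)=\Lambda(\Phi^{\HH_l}_\beta,\nu)$ for some $l$. If $P(\Phi^{\HH_l}_\beta)<P(\Phi_\beta)$ then $\Delta$ is at least the difference of these pressures. Since $\db\leq1$ and there are finitely many $l$, the result holds in this case. Otherwise $\mu:=\mu^{\HH_l}_\beta$ is an equilibrium state of $\Phi_\beta$, and its Gibbs inequality gives $H_n/n\to\Delta$. The result then follows from (ii) and Lemma \ref{le:marton}.

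In general let $q$ be a common multiple of the periods, so that all ergodic equilibrium states of $\Phi^{(q)}_\beta$ are totally ergodic. Let $\nu_0$ be a $\sigma^q$-ergodic component of $\nu$. By \eqref{eq:recode} and the case already proved, there is a $\sigma^q$-invariant joining of $\nu_0$ with an ergodic equilibrium state $\mu_0$ of $\Phi^{(q)}_\beta$, under which $x|_q\neq y|_q$ with probability at most $C\sqrt{q\Delta}$. Average this joining over its first $q$ shifts. The result is a joining of $\nu$ with the ergodic equilibrium state $\frac1q\sum_{i<q}\sigma^i_*\mu_0$, under which $x_1\neq y_1$ with probability at most $C\sqrt{q\Delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:irr}]
Part (i) is a case of Theorem \ref{th:main}(ii). The function $p:=P(\mathsf{A},\cdot)$ is analytic by Proposition \ref{pr:analytic}. The affine function $y\mapsto h(\mu_{\mathsf{A},t})+y\Lambda(\mathsf{A},\mu_{\mathsf{A},t})$ lies below $p$ and touches it at $t$, so it is the tangent there. Hence
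\[p(s)-h(\mu_{\mathsf{A},t})-s\Lambda(\mathsf{A},\mu_{\mathsf{A},t})=p(s)-p(t)-(s-t)p'(t)=O(|s-t|^2),\]
and (ii) follows from Theorem \ref{th:main}(v).

For (iii), it is shown in \cite[\S6.3]{Mo18} that as $(\mathsf{B},t)\to(\mathsf{A},s)$ the measures $\mu_{\mathsf{B},t}$ converge to $\mu_{\mathsf{A},s}$ both weakly and in entropy. If $\mu_{\mathsf{A},s}$ is mixing then by (i) it has the Bernoulli property and so is finitely determined. As noted there, this gives convergence in $\db$.

Conversely, the mixing measures form a $\db$-closed set \cite{Sh96}, so it suffices to approximate $\mathsf{A}$ by irreducible tuples with mixing equilibrium states. By avoiding countably many proper algebraic subsets of $M_d(\R)$, we may choose an invertible $B_1$ near $A_1$ such that every power $B_1^n$ has $d$ distinct complex eigenvalues. Choose $B_2$ near $A_2$ whose entries with respect to a complex eigenbasis of $B_1$ are all nonzero, and leave the other matrices unchanged. For every $n\geq1$ the matrices $B_1^n$ and $B_2B_1^{n-1}$ have no common invariant subspace other than $\{0\}$ and $\R^d$. So the products of each fixed length form an irreducible set, and $\mu_{\mathsf{B},s}$ is mixing by \cite[Theorem 5]{Mo18}.
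\end{proof}

\section{Directions for future research}

\subsection{Phase transitions near integers}
We have not shown that the singular value pressure of an \emph{invertible} tuple has only finitely many points of non-analyticity, since our argument does not prevent them from accumulating at an integer. To exclude this one would want to extend Proposition \ref{pr:analytic} to parameters with some $\beta_j=0$. Proposition \ref{pr:example} shows that invertibility would have to be used.

\subsection{The number of equilibrium states of the singular value function}
Although the bound $D$ is sharp for general $\Phi_\beta$, it need not be sharp for $\varphi^s$. For invertible matrices and non-integer $s$, the conjectured maximum is $(d-\lfloor s\rfloor)\binom{d}{\lfloor s\rfloor}$ (see \cite{BoMo18,KaMo18}). We do not know what the maximum should be when singular matrices are allowed.

\subsection{Explicit rates}
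Lemma \ref{le:gap} and the passage from \eqref{eq:expand} to \eqref{eq:psi} are not quantitative. It would be useful to have a bound for $\theta$ which can be computed from the entries of the matrices.

\end{document}
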